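\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{\textbf{Common Agency with Non-Delegation:\\
When Is There a Finite Menu Theorem?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Xiong state menu theorems for common agency with non-delegated
contracts when the agent's messages are all private or all public. Their
theorems use different contract spaces on and off the equilibrium path.
We let an arbitrary network specify who hears which message. Whether
contracts are announced publicly or privately, a finite message set
reproduces exactly the pure-strategy equilibrium allocations of every
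finite environment if and only if the network is totally balanced. One
contract space then serves on and off the path. Under public announcement,
we also characterize the networks for which the number of messages can be
bounded independently of the number of types. In each of the four original
models we obtain a single finite canonical space that depends only on the
action sets. Two examples show that, under public communication, the
original statements need this correction.
\end{abstract}

\section{Introduction}

Common agency is tractable because of the menu theorem of Peters \cite{P}
and Martimort and Stole \cite{MS}. If the agent's message determines a
principal's action, the principal may as well offer a set of actions and let
her pick one. With finitely many actions, one finite game then yields all
equilibrium allocations, whatever the agent's type space.

Han and Xiong \cite{HX} study \emph{non-delegated} contracts, in which a
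message selects a set of actions and the principal chooses from it later.
What he observes in the meantime now matters. They consider four models:
contracts are announced publicly or privately, and messages are public or
private. Their Theorems 2 and 5 assert that each model can be reduced to two
finite contract spaces, one for the equilibrium path and one for deviations.

\subsection{Between private and public communication}

Private and public communication are the ends of a range. A lender may see a
borrower's reports to some other lenders but not to all of them. We describe
such arrangements by a \emph{network}: principal $k$ hears the messages sent
to the principals in a set $B_k$, which includes himself.

With overlapping audiences it is not enough to replace each message by a
recommendation. A message that tells one principal what to do may tell
another too much. Moreover, an action taken after an unexpected message must
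be justified by a belief about other unexpected messages, and the actions
taken after those need justifications of their own. It is not evident that
finitely many messages can close this chain.

\subsection{Our results}

We ask three questions.
\begin{enumerate}
\item For which networks does a finite message set suffice?
\item When can its size be chosen without knowing the type space?
\item In the four original models, can one finite contract space serve both
on and off the path?
\end{enumerate}

Theorem \ref{t1} answers the first question for both announcement protocols.
The network must be \emph{totally balanced}, that is, free of cycles in the
sense of Definition \ref{d1}, and this is also sufficient. Theorem \ref{t2}
answers the second question under public announcement. The extra condition,
\emph{addressability}, says that the agent can reach everyone who shares a
given set of messages without being overheard by anyone else. Under public
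announcement every network therefore falls into one of three classes.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Network & Example & Messages needed\\ \hline
totally balanced, addressable & private, public & bounded, given the actions\\
totally balanced, not addressable & line & finite, growing with the types\\
not totally balanced & ring & infinitely many\\ \hline
\end{tabular}
\end{center}

Theorem \ref{t3} answers the third question affirmatively in all four models.
Under private communication it turns the two-space theorem of \cite{HX} into
a one-space theorem. Under public communication it replaces two statements of
\cite{HX} that are false as written, as Section \ref{s:ex} shows.

\subsection{Related Literature}

The closest work is \cite{HX}. We take from it the model, the solution
concept, contracts with recommendations, and the treatment of redundant
messages in Lemma \ref{l:ext}. A sequel \cite{HX2} develops an extended
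taxation principle on Borel spaces, in a model with public offers and public
messages. Theorem \ref{t3}(iii) is close to it in spirit. Bester and Strausz
\cite{BS} and Doval and Skreta \cite{DS} give revelation principles for one
principal with limited commitment. Pooling messages that induce the same
action is the argument of Myerson \cite{My}.

Farrell and Gibbons \cite{FG} compare private and public cheap talk.
Babichenko, Talgam-Cohen, Xu and Zabarnyi \cite{BTXZ} let receivers observe
arbitrary subsets of channels, as we do, but their sender commits and their
question is which structure she prefers. We know of no earlier menu theorem
for intermediate networks.

We use one outside result, the nest-point theorem of Brouwer and Kolen
\cite{BK}; see also \cite{BB}. Our compression of message sets borrows from
small-model constructions in two-variable logic \cite{GKV}, in particular the
separate treatment of elements that may not be copied. The lower bounds adapt
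two familiar devices: a strict order without a maximal element, and the
fooling-set argument for the equality function \cite{KN}.

\section{Examples}\label{s:ex}

A \emph{menu} is a nonempty set of actions, and a contract assigns a menu to
each message. The primitive space $C^\infty$, called $C^{\A}$ in \cite{HX},
consists of all contracts on a fixed infinite message set. The reduced spaces
of \cite{HX} are as follows.
\begin{itemize}
\item In $C^R$, the messages of a contract form a nonempty set of pairs
$[E,y]$ with $y\in E$. The message $[E,y]$ selects the menu $E$.
\item In $C^F$, one menu $E$ has all the messages $[E,y]$, $y\in E$. Each
other menu $E'$ on offer has the single message $E'$.
\item $C^{F^*}$ adds to $C^F$ the constant contracts with a one-action menu.
These are defined on all messages used in $C^R$ or $C^F$.
\end{itemize}
We write $Z(C)$ for the set of equilibrium allocations with contract space
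$C$. We write $Z(C^I,C^{II})$ when offers come from $C^I$ and deviations from
$C^{II}$. Section \ref{s:pre} gives the formal definitions.

\subsection{Example 1}

Let announcement be private and communication public. Theorem 5 of \cite{HX}
asserts that $Z(C^\infty)=Z(C^R,C^{F^*})$. Take one type, $Y_1=\{a,b\}$ and
$Y_2=\{n,h\}$. Principal 2 is indifferent among all outcomes. Principal 1
gets $1$ at $(a,n)$, $2$ at $(b,n)$, and $0$ if $y_2=h$. The agent gets $1$
if $y_2=h$ and $0$ otherwise.

The allocation $(a,n)$ is not in $Z(C^\infty)$. The agent's optimality would
require principal 2 to play $n$ after every message profile. Since he does
not see principal 1's contract, principal 1 would gain by committing to $b$.

It is in $Z(C^R,C^{F^*})$. Let the offers have the single messages
$[\{a\},a]$ and $[\{n,h\},n]$. Principal 2 plays $n$ if $m_1=[\{a\},a]$ and
$h$ otherwise, and principal 1 plays $b$ whenever he can. Every other contract
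in $C_1^{F^*}$ has a message different from $[\{a\},a]$. The agent sends it,
and principal 1 gets $0$. Thus the names of the messages reveal a deviation
that would stay hidden in the primitive game.

\subsection{Example 2}

Let announcement and communication both be public. Theorem 2 of \cite{HX}
asserts that $Z(C^\infty)=Z(C^R,C^F)$. Principal 2 has a single action and a
constant payoff. Principal 1 gets $g_\theta$ from action $a$, $0$ from $b$ and
$3$ from $o$. Four types are equally likely:
\[
\begin{array}{c|cccc}
\theta&1&2&3&4\\ \hline
\text{agent's ranking}&a\succ b\succ o&b\succ a\succ o&a\succ o\succ b&b\succ o\succ a\\
g_\theta&2&-2&-1&1
\end{array}
\]
In $C^\infty$ every contract of principal 1 has a continuation equilibrium.
He plays $o$ whenever he can, so only the menu $\{a,b\}$ needs attention. If
it is offered, the agent selects it and uses her message to principal 2 to
announce her favorite action. Principal 1 complies because $g_1+g_3>0$ and
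$g_2+g_4<0$. Hence committing to $o$ is an equilibrium.

In $C^R$ principal 2 has only one message. Let principal 1 offer the contract
in $C^F$ with messages $\{a,b\}$ and $[\{o\},o]$. If he plays $a$ after the
first message, types $1,2,3$ send it and he prefers $b$. If he plays $b$,
types $1,2,4$ send it and he prefers $a$. There is no pure continuation
equilibrium, so $Z(C^R,C^F)=\varnothing\ne Z(C^\infty)$.

\section{Preliminaries}\label{s:pre}

\subsection{Primitives}

The principals are $\J=\{1,\dots,J\}$, with $J\ge2$. The agent's type is drawn
from a finite set $\Theta$ by a full-support prior $p$. Principal $j$ has a
finite action set $Y_j$, and $Y=\times_jY_j$. Utilities are
$v_j:Y\times\Theta\to\mathbb R$ for principal $j$ and
$u:Y\times\Theta\to\mathbb R$ for the agent. The set of menus is
$\A_j=2^{Y_j}\setminus\{\varnothing\}$. A contract is a map $c_j:M_j\to\A_j$
on a nonempty message set. Its \emph{image} is the set of menus it offers.

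A network is a family $(B_k)_{k\in\J}$ with $k\in B_k\subseteq\J$. Private
communication is $B_k=\{k\}$, and public communication is $B_k=\J$.

\begin{define}\label{d1}
A \emph{cycle} in a family of sets consists of $r\ge3$ distinct points
$i_1,\dots,i_r$ and members $e_1,\dots,e_r$ such that
$e_l\cap\{i_1,\dots,i_r\}=\{i_l,i_{l+1}\}$, with indices modulo $r$. The
family is \emph{totally balanced} (or $\beta$-acyclic) if it has no cycle.
\end{define}

\begin{define}
A point $i\in e$ is an \emph{address} of $e$ if every member of the family
that contains $i$ contains $e$. The family is \emph{addressable} if every
nonempty intersection of one or more members has an address.
\end{define}

Private and public communication have both properties. For $J\ge3$, the
\emph{line}, with $B_k=\{k,k+1\}$ for $k<J$ and $B_J=\{J\}$, is totally
balanced, but $B_2$ has no address. The \emph{ring}, with $B_J=\{J,1\}$
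instead, is a cycle.

\subsection{The game}

Given a contract space $C=\times_jC_j$, the principals simultaneously offer
contracts. The agent sees them and her type, and sends a profile $m$.
Principal $k$ hears $m_{B_k}$. He sees all contracts under public announcement
and only his own under private announcement. The principals then
simultaneously choose actions $y_k\in c_k(m_k)$.

An \emph{equilibrium} is a pure-strategy perfect Bayesian equilibrium as in
\cite[Definition 1]{HX}. No principal gains by changing his offer, and the
agent's messages are optimal at every contract profile. Each action is optimal
for a belief about contracts, messages and the type that is consistent with
what the principal has observed. Bayes' rule binds principal $j$ exactly at
the information sets reached when all other players follow their strategies,
whichever contract he himself has offered.

At a contract profile $c$ with message profiles $M$, consider a map
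$s:\Theta\to M$ and rules $t_k(m_{B_k})\in c_k(m_k)$. Their \emph{allocation}
is $\theta\mapsto t(s(\theta))$. We use three conditions.
\begin{itemize}
\item[(A)] $u(t(s(\theta)),\theta)\ge u(t(m),\theta)$ for all $m$ and $\theta$.
\item[(B$_k$)] Each $t_k(m_{B_k})$ is a best reply in $c_k(m_k)$ to some belief
on $\{t_{-k}(m'):m'_{B_k}=m_{B_k}\}\times\Theta$.
\item[(C$_k$)] Each $t_k(m_{B_k})$ maximizes, over $y_k\in c_k(m_k)$,
\[\sum_{\theta:\,s_{B_k}(\theta)=m_{B_k}}p(\theta)\,
v_k(y_k,t_{-k}(s(\theta)),\theta).\]
\end{itemize}
For $I\subseteq\J$, we call $(s,t)$ an \emph{$I$-continuation} if it satisfies
(A), every (B$_k$), and (C$_k$) for $k\in I$. Under public announcement, an
equilibrium with offers $c$ consists of an $I(c')$-continuation at every
profile $c'$, where $I(c')=\{k:c'_{-k}=c_{-k}\}$, such that no unilateral
deviation is profitable. Note that $|I(c')|\le1$ unless $c'=c$.

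Suppose that the allocation is held fixed and that $k$'s information sets are
merged only when they have the same menu and action. Then (C$_k$) is
preserved, because its inequalities add up. We call this \emph{pooling}.

\subsection{Goals}

Let $Z(C)$ be the set of equilibrium allocations. Let $Z(C^I,C^{II})$ be the
set of allocations of equilibria with offers $c\in C^I$ in the game with
contract space $\times_k(\{c_k\}\cup C^{II}_k)$.

\begin{define}
A space $C$ is \emph{canonical for $(Y,\Theta)$} if $Z(C)=Z(C^\infty)$ for all
$p,u,v_1,\dots,v_J$. A pair $(C^I,C^{II})$ is canonical if the same holds for
$Z(C^I,C^{II})$.
\end{define}

\section{Simpler contract spaces than $C^\infty$}

\subsection{Finite message sets}

Let $C^N_j$ be the set of all contracts on $\{1,\dots,N\}$. All of these share
one message set, which removes the defect seen in Example 1.

A \emph{full} contract has, for each menu $E$ in its image, exactly the
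messages $[E,y]$ with $y\in E$. Let $\bar C_j\subseteq C_j^R$ be the set of
full contracts. There is one for each nonempty set of menus.

Following \cite{HX}, say that $c'_k$ \emph{extends} $c_k$ if
$c'_k=c_k\circ\iota_k$ for a surjection $\iota_k$. This means that the images
agree and that every menu has at least as many messages in $c'_k$ as in $c_k$.

\begin{lemma}\label{l:ext}
If $c'_k$ extends $c_k$ for every $k$, then the allocation of an
$I$-continuation at $c$ is the allocation of an $I$-continuation at $c'$.
\end{lemma}

\noindent\textbf{Proof.} Let the principals play $t\circ\iota$. Let the agent
send the images of her old messages under fixed right inverses of the
$\iota_k$. The action profiles compatible with each information set, and each
principal's partition of the types, are unchanged. $\blacksquare$

\subsection{Compression}

Let $H$ be a family of sets whose union is the finite set $V$. Let $H^+$ be
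$H$ together with $\varnothing$ and all singletons. A \emph{table} consists of
nonempty sets $M_i$ for $i\in V$, \emph{marked} subsets $K_i\subseteq M_i$,
and a finite-valued \emph{label} $\ell_e$ on $M_e=\times_{i\in e}M_i$ for each
$e\in H^+$. We require $\ell_{\{i\}}$ to have an entry that equals $m_i$ on
$K_i$ and is blank elsewhere.

Write $\ell(m)=(\ell_e(m_e))_{e\in H^+}$. The \emph{view} from $m_e$ is
\[P_e(m_e)=\{\ell(m'):m'_e=m_e\}.\]
Two tables with the same marked sets are \emph{equivalent} if, for every
$e\in H^+$, they have the same collection of views $\{P_e(m_e):m_e\in M_e\}$.
Taking $e=\varnothing$ shows that they realize the same label profiles. In
particular, they agree at every profile of marked messages.

\begin{lemma}\label{l:comp}
Let $H$ be totally balanced. A table whose labels take at most $n$ values is
equivalent to a table $\ell'$ on sets $M'_i$ whose sizes are bounded by a
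function of $n$ and $|V|$.

If $H$ is also addressable and no message is marked, we may further require a
map $\phi:M\to M'$ such that $\ell'\circ\phi=\ell$ and, for each $e\in H$,
$\phi(m)_e$ depends only on $m_e$.
\end{lemma}

The proof is in Appendix \ref{a:comp}. It removes one message set at a time,
always one whose hearers are ordered by how much they hear.

\section{Full equilibrium characterization I: finitely many messages}

\begin{theo}\label{t1}
Fix a network and either announcement protocol.
\begin{itemize}
\item[(i)] If the network is totally balanced, then for every $(Y,\Theta)$
there is $N_0$ such that $C^N$ is canonical for all $N\ge N_0$.
\item[(ii)] Otherwise there is $(Y,\Theta)$, with at most three types and at
most six actions per principal, for which no $C^N$ is canonical. Under public
announcement, no pair of spaces whose contracts have finite message sets is
canonical for it.
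\end{itemize}
\end{theo}

The theorem rests on four propositions, which are proved in Appendices
\ref{a:pub}, \ref{a:priv}, \ref{a:cycpub} and \ref{a:cycpriv}.

\begin{prop}\label{p:pub}
Part (i) holds under public announcement. If the network is also addressable,
$N_0$ can be chosen to depend only on $Y$.
\end{prop}

\begin{prop}\label{p:priv}
Part (i) holds under private announcement. If communication is private or
public, $N_0$ can be chosen to depend only on $Y$.
\end{prop}

\begin{prop}\label{p:cycpub}
Suppose that announcement is public and the network has a cycle. With three
types and five actions each, every canonical pair $(C^I,C^{II})$ has a
contract in $C^I$ with infinitely many messages.
\end{prop}

\begin{prop}\label{p:cycpriv}
Suppose that announcement is private and the network has a cycle. With two
types and six actions each, no $C^N$ is canonical.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{t1}.} Propositions \ref{p:pub} and
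\ref{p:priv} give (i). Propositions \ref{p:cycpub} and \ref{p:cycpriv} give
(ii). $\blacksquare$

\subsection{Illustration of Propositions \ref{p:pub} and \ref{p:priv}: reduction}

A continuation is a table whose labels are menus and actions. The agent's
options are the view from $\varnothing$. The beliefs open to principal $k$ are
determined by his view from $m_{B_k}$. Lemma \ref{l:comp} preserves both.

Marks are needed because a deviator can limit communication by giving a menu
only one message, and that message must not be copied. Under private
announcement he can also secretly attach new menus to the equilibrium
messages. We then have to preserve the number of messages of each relevant
kind, up to a threshold.

\subsection{Illustration of Propositions \ref{p:cycpub} and \ref{p:cycpriv}: cycles}

Think of the messages around a cycle as integers. Each principal on the cycle
announces through his action which of his two integers is larger. The agent
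gains from any inconsistency, so in equilibrium the comparisons must define an
order. The principals' incentives require that every element of this order
have a larger one. The integers meet both requirements, and no finite set
does.

\section{Full equilibrium characterization II: type-independent spaces}

\subsection{General networks}

\begin{theo}\label{t2}
Let announcement be public. The following are equivalent.
\begin{itemize}
\item[(i)] For every $Y$ there is $N$ such that $C^N$ is canonical for
$(Y,\Theta)$ for every finite $\Theta$.
\item[(ii)] The network is totally balanced and addressable.
\end{itemize}
\end{theo}

The remaining ingredient is a lower bound, proved in Appendix \ref{a:grow}.

\begin{prop}\label{p:grow}
Let announcement be public, and let the network be totally balanced but not
addressable. With $n^2$ types, $n\ge2$, and five actions each, every canonical
pair $(C^I,C^{II})$ has a contract in $C^I$ with at least $n^{1/J}$ messages.
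\end{prop}

\noindent\textbf{Proof of Theorem \ref{t2}.} Proposition \ref{p:pub} shows
that (ii) implies (i). Propositions \ref{p:cycpub} and \ref{p:grow} give the
converse. $\blacksquare$

\subsection{The four original models}

\begin{theo}\label{t3}
The following hold for every $Y$ and every finite $\Theta$.
\begin{itemize}
\item[(i)] In each of the four models, $C^N$ is canonical for all $N$ above a
bound that depends only on $Y$.
\item[(ii)] Under private communication and either announcement protocol,
$\times_j(\bar C_j\cup C_j^F)$ is canonical.
\item[(iii)] Under public announcement and public communication, $\bar C$ is
canonical.
\end{itemize}
\end{theo}

Part (i) follows from Propositions \ref{p:pub} and \ref{p:priv}. Parts (ii)
and (iii) are proved in Appendix \ref{a:four}. They use only contracts that
already appear in \cite{HX}, but the same ones on and off the path. Of the
$2^{|Y_j|2^{|Y_j|-1}}-1$ contracts in $C_j^R$, they retain the
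$2^{2^{|Y_j|}-1}-1$ full ones.

\section{Common agency with imperfect commitment}

In the model of \cite{BS} and \cite[Section 7]{HX}, a contract fixes one
component of the action, and that component restricts the other. This amounts
to replacing $\A_j$ by a given nonempty family of menus. Our sufficiency
proofs under public announcement use nothing about $\A_j$ except that it is
finite. Hence Proposition \ref{p:pub} and the public-announcement cases of
Theorem \ref{t3} hold for imperfect commitment. Non-delegation is a special
case, so the conditions on the network remain necessary. Under private
announcement our proofs use one-action menus, and we make no claim without
them.

\section{Conclusion}

For a finite menu theorem without delegation, what matters is whether the
audiences of the agent's messages form a cycle. Under public announcement,
addressability then decides whether the theorem is independent of the type
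space.

Some limits remain. All results concern pure strategies, and we have not
optimized the very large bound $N_0$. Under private announcement, Theorem
\ref{t1}(ii) covers only the spaces $C^N$, and we have not characterized the
networks that admit a type-independent bound.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{l:comp}}\label{a:comp}

A \emph{nest point} is a point such that the members containing it form a
chain under inclusion. Every totally balanced family with a nonempty finite
union has a nest point \cite{BK,BB}. Deleting points from all members
preserves total balance.

We use induction on $|V|$; the case $V=\varnothing$ is trivial. Let $i$ be a
nest point. Let $\{i\}=e_1\subsetneq\dots\subsetneq e_r$ be the members of
$H^+$ that contain it, and put $f_l=e_l\setminus\{i\}$. Write $m=(x,w)$ with
$x=m_i$.

\medskip\noindent\underline{Deleting $i$:}
Define $b_r,\dots,b_1$ in this order. The value $b_l(x,w_{f_l})$ records the
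view $P_{e_l}(x,w_{f_l})$. If $l<r$, it also records
$b_{l+1}(x,w_{f_l},\kappa)$ for every
$\kappa\in\times_{h\in f_{l+1}\setminus f_l}K_h$. Put
\[a_l=(b_1,\dots,b_l),\qquad
\sigma_l(w_{f_l})=\{a_l(x,w_{f_l}):x\in M_i\}.\]
The value $a_l$ determines the labels on $e_1,\dots,e_l$. It has at most $q$
possible values, where $q$ depends only on $n$ and $|V|$.

Form a table $\bar\ell$ for the family $\{e\setminus\{i\}:e\in H\}$. It keeps
the old labels on sets not containing $i$ and adds $\sigma_l$ to the label of
$f_l$. By induction it is equivalent to a table $\bar\ell'$ on sets $\bar M_h$
of bounded size. Denote the entries of $\bar\ell'$ that correspond to
$\sigma_l$ by $\sigma'_l$. Every value of $\bar\ell'$ is a value of
$\bar\ell$. Hence, at each $\bar w\in\bar M$ and for $l\ge2$:
\begin{itemize}
\item[(1)] $\sigma'_{l-1}$ is the set of truncations of the elements of
$\sigma'_l$.
\item[(2)] An element of $\sigma'_{l-1}$ has only one extension in $\sigma'_l$
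if it comes from a marked $x$, or if $\bar w_h$ is marked for all
$h\in f_l\setminus f_{l-1}$.
\end{itemize}
In (2), the extension is determined in the first case because $b_1$ identifies
$x$, and in the second because $b_{l-1}$ records it.

\medskip\noindent\underline{Restoring $i$:}
For $h\ne i$, let
$M'_h=K_h\cup\big((\bar M_h\setminus K_h)\times\mathbb Z_q\big)$. Let
$\pi:M'_{-i}\to\bar M$ be the projection. Let $g_h$ denote the $\mathbb Z_q$
coordinate of a message in $M'_h$, with $g_h=0$ on $K_h$.

The set $\sigma_1$ is constant because $f_1=\varnothing$. Let $\sigma_1^0$
consist of its elements that come from unmarked $x$, and put
$M'_i=K_i\cup(\sigma_1^0\times\mathbb Z_q^{r-1})$. For
$x'=(a,g^2,\dots,g^r)$ set $a'_1(x')=a$. For marked $x'$ set
$a'_1(x')=a_1(x')$ and $g^l=0$.

For each $l$ and each nonempty set of values of $a_l$, fix a list of that set
indexed by $\mathbb Z_q$, with repetitions allowed. Recursively, let
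$a'_l(x',w')$ be the entry in position
\[g^l+\sum_{h\in f_l\setminus f_{l-1}}g_h\]
of the list of extensions of $a'_{l-1}(x',w')$ in $\sigma'_l(\pi w')$. By (1)
this is well defined, and it depends only on $(x',w'_{f_l})$. Read the label
$\ell'_{e_l}$ from $a'_l$. Read the labels on sets not containing $i$ from
$\bar\ell'\circ\pi$. The construction has two properties.
\begin{itemize}
\item[(3)] For fixed $w'$, as $x'$ varies, $a'_r(x',w')$ ranges over
$\sigma'_r(\pi w')$.
\item[(4)] Fix $(x',w'_{f_l})$ and a profile $\bar w$ that agrees with the
projection of $w'_{f_l}$. As $w'$ ranges over the completions of $w'_{f_l}$
with $\pi w'=\bar w$, the value $a'_r(x',w')$ ranges over all extensions of
$a'_l(x',w'_{f_l})$ in $\sigma'_r(\bar w)$.
\end{itemize}
For (3), choose the $g^l$ successively, or use (2) if the target comes from a
marked $x$. For (4), at each later level either some $g_h$ can be chosen
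freely or the extension is unique by (2).

\medskip\noindent\underline{Comparing views:}
Denote the views of $\bar\ell$, $\bar\ell'$ and $\ell'$ by $\bar P$, $\bar P'$
and $P'$. Take a value $\bar y$ of $\bar\ell$. Each element of its
$\sigma_r$ entry, together with its old labels, determines a full label
profile. Let $Q(\bar y)$ be the set of these profiles. Let $Q(\bar y,a)$ be the
subset obtained from the elements that extend $a$.

If $i\notin e$, then $P_e(w_e)$ is the union of the sets $Q(\bar y)$ over
$\bar y\in\bar P_e(w_e)$. By (3), $P'_e(w'_e)$ is the corresponding union over
$\bar P'_e(\pi w'_e)$. So the two collections of views coincide.

For $e=e_l$ and $a\in\sigma_l(w_{f_l})$, we have
\[\bigcup_{\bar y\in\bar P_{f_l}(w_{f_l})}Q(\bar y,a)
=\bigcup_{x:\,a_l(x,w_{f_l})=a}P_{e_l}(x,w_{f_l}).\]
Every set in the union on the right is the view recorded in $a$. By (4),
$P'_{e_l}(x',w'_{f_l})$ is the union on the left with
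$a=a'_l(x',w'_{f_l})$ and with $\bar P'_{f_l}(\pi w'_{f_l})$ as index set. That
index set equals some $\bar P_{f_l}(w_{f_l})$. Hence the new view is the one
recorded in $a'_l$. By (1) and (3), $a'_l$ and $a_l$ have the same range. This
proves equivalence.

\medskip\noindent\underline{The addressable case:}
Let $\cl(h)$ be the intersection of the members of $H$ that contain $h$. It
suffices to make each $\phi_h(m)$ depend only on $m_{\cl(h)}$.

We first choose $i$ more carefully. Call $h$ \emph{simple} if
$\cl(h)\setminus\{h\}$ is empty or is contained in $\cl(h')$ for one of its
points $h'$. Suppose that $h$ is not simple. Then every other point of
$\cl(h)$ has a strictly smaller closure. Also, any $e\in H$ that contains
$\cl(h)\setminus\{h\}$ contains $h$, since otherwise $e\cap\cl(h)$ would have
no address. By induction on $|\cl(h)|$, a member that contains all simple
points of $\cl(h)$ contains $h$.

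Thus simple points exist, and inclusion between members is decided by their
simple points. Take a nest point $i$ of the family restricted to the simple
points. It is a nest point of $H$. The family obtained by deleting $i$ is
addressable: an address other than $i$ remains an address, and
$\cl(i)\setminus\{i\}$, if nonempty, has one because $i$ is simple. Induction
therefore supplies a map $\bar\phi$ for $\bar\ell$.

For $l\ge2$ let $h_l$ be an address of $e_l$, so that $\cl(h_l)=e_l$. Then
$h_l\in f_l\setminus f_{l-1}$, except that possibly $h_2=i$. Let
$\xi_l(m)$ be a position of $a_l(m)$ in the list of extensions of $a_{l-1}(m)$
in $\sigma_l(w)$, chosen as a function of $m_{e_l}$.

Define $\phi(m)$ to have projection $\bar\phi(w)$ and $a'_1=a_1(x)$. Set
$g_{h_l}=\xi_l(m)$ when $h_l\ne i$, set $g^2=\xi_2(m)$ when $h_2=i$, and set
all other $\mathbb Z_q$ coordinates to zero. Then $a'_l(\phi(m))=a_l(m)$ for
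every $l$, so $\ell'\circ\phi=\ell$. Each $\phi_h$ depends only on
$m_{\cl(h)}$. $\blacksquare$

\subsection{Proof of Proposition \ref{p:pub}}\label{a:pub}

\underline{Compressing a continuation:}
Take an $I$-continuation $(s,t)$ at a profile $c$, with $|I|\le1$ or $I=\J$.
Form a table for $H=\{B_k:k\in\J\}$, with $c_k$ in the label of $\{k\}$ and
$t_k$ in the label of $B_k$. Choose marks as follows.
\begin{itemize}
\item If $|I|\le1$, mark each message that is the only message of its menu.
\item If $I=\J$ and the network is addressable, mark nothing.
\item If $I=\J$ and it is not, mark all messages $s_k(\theta)$.
\end{itemize}
Lemma \ref{l:comp} gives contracts $\hat c_k$ with the same images and at most
$n_0$ messages, together with rules $\hat t$. Here $n_0$ depends only on $Y$
and $|\Theta|$, and only on $Y$ if the network is addressable. When
$|I|\le1$, a menu that had one message still has one.

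Every (B$_k$) holds because each new view is an old one. It remains to choose
$\hat s$ so that it reproduces the labels at $s(\theta)$ and so that
$\hat s_{B_k}$ is a function of $s_{B_k}$ for $k\in I$. Then (A) holds because
the set of action profiles is unchanged, and (C$_k$) holds by pooling.

For $I=\varnothing$ any profiles with the right labels will do. For
$I=\{j\}$, replace each $s_{B_j}(\theta)$ by a fixed new element with the same
view, and complete it so as to obtain the right labels. For $I=\J$, take
$\hat s=\phi\circ s$ or $\hat s=s$, according to the case.

\medskip\noindent\underline{Translating an equilibrium:}
Suppose that an equilibrium in one space has offers $c$. To reproduce it in a
second space, we choose offers $c^\dagger$ and maps $\gamma_k$ from the second
space to the first with $\gamma_k(c^\dagger_k)=c_k$. Let
$I(c')=\{k:c'_{-k}=c^\dagger_{-k}\}$. The given continuation at $\gamma(c')$
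is an $I(c')$-continuation. It suffices to find an $I(c')$-continuation at
each $c'$ that has the same allocation whenever $I(c')\ne\varnothing$. A
unilateral deviation to $c'_j$ then pays what $\gamma_j(c'_j)$ paid, so it is
not profitable.

Let $N\ge n_0\max_k|\A_k|$, and start with an equilibrium in $C^\infty$. Let
$c^\dagger_k\in C^N_k$ have the image of $c_k$ and at least $n_0$ messages for
each menu in it. Any other $c'_k\in C_k^N$ has a menu $E$ with at least $n_0$
messages. Let $\gamma_k(c'_k)\in C^\infty_k$ have the same image as $c'_k$ and
exactly one message for every menu in it other than $E$. Compress the
$I(c')$-continuation at $\gamma(c')$. The profile $c'$ extends the compressed
profile, so Lemma \ref{l:ext} gives the required continuation.

Conversely, start with an equilibrium in $C^N$. Let
$c^\dagger_k\in C^\infty_k$ have the image of $c_k$ and infinitely many
messages for each menu in it. Any other $c'_k\in C_k^\infty$ has a menu with
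infinitely many messages, so it extends some $\gamma_k(c'_k)\in C^N_k$. Lemma
\ref{l:ext} applies again. $\blacksquare$

\subsection{Proof of Proposition \ref{p:priv}}\label{a:priv}

\underline{Describing equilibria:}
Let $U_k(E)$ be the set of best replies in $E$ to beliefs on
$Y_{-k}\times\Theta$. Where Bayes' rule does not apply, principal $k$ may
believe that his rivals offered any constant one-action contracts. So his
action there is sequentially rational for some belief exactly when it lies in
$U_k$ of his menu.

An equilibrium in $C^\infty$ or $C^N$ therefore consists of two parts.
\begin{itemize}
\item On-path play $(c,s,\tau)$ that satisfies (A) and every (C$_k$), with
$\tau_k(m_{B_k})\in U_k(c_k(m_k))$.
\item A \emph{deterrent} for every principal $j$ and contract $d$. This is a
pair $(s',t'_j)$ with $t'_j(m_{B_j})\in U_j(d(m_j))$, such that
$(s',(t'_j,\tau_{-j}))$ satisfies (A) and (C$_j$) and gives $j$ at most his
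on-path payoff.
\end{itemize}
For $d=c_j$, on-path play is a deterrent. After several principals deviate,
the agent just chooses a best response.

Let $S_j(m_{B_j})=\{\tau_{-j}(m'):m'_{B_j}=m_{B_j}\}$. Given $d$, let $n(E,S)$
be the number of $m_{B_j}$ with $d(m_j)=E$ and $S_j(m_{B_j})=S$. Consider two
situations, each consisting of a contract and rules for the rivals, with
counts $n_1$ and $n_2$. Suppose that
\begin{equation}\label{e:count}
n_1,n_2\text{ have the same support and }\
n_2(E,S)\ge\min\{n_1(E,S),|E|\}\ \text{ for all }E,S.
\end{equation}
Then a deterrent in the first situation yields one in the second with the same
allocation.

To see this, classify each $m_{B_j}$ in the first situation by the triple
$(E,S,t'_j(m_{B_j}))$. By (\ref{e:count}) we can assign actions in the second
situation so that exactly the same triples occur. Fix one representative of
each triple. Each type sends the representative of her old triple, completed
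so as to induce her old $y_{-j}\in S$. The attainable action profiles are the
same as before, and (C$_j$) holds by pooling.

\medskip\noindent\underline{Counting messages:}
Start with an equilibrium. For each $m_j$ and $S$, consider the profiles
$m_{B_j}$ that contain $m_j$ and have $S_j(m_{B_j})=S$. Give them numbers
$\nu_j(m_{B_j})\in\{1,\dots,|Y_j|\}$, using as many distinct numbers as
possible. The \emph{kind} $\rho_j(m_j)$ is the set of pairs $(S_j,\nu_j)$ that
occur with $m_j$. The number of possible kinds is at most some $R$ that
depends only on $Y$. Put $\Lambda=\max_j|\A_j||Y_j|$.

Now take rules $\tau'$ and arbitrary numberings $\nu'_j$ on other message sets
$M'_j$, and compute kinds from them. Suppose that, for each $j$ and each kind,
the numbers of messages of that kind in $M_j$ and $M'_j$ are equal or are both
at least $\Lambda$. We claim that every contract $d'$ on $M'_j$ has a deterrent
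that holds $j$ to his original payoff.

Define $d$ on $M_j$ kind by kind. If the two numbers are equal, copy $d'$
through a bijection. Otherwise $d'$ assigns some menu to at least $|Y_j|$
messages of that kind. Let $d$ give one message to each other menu that $d'$
uses on the kind, and all remaining messages to this menu.

Let $\mu(\rho,E)$ and $\mu'(\rho,E)$ count the messages of kind $\rho$ that
$d$ and $d'$ map to $E$. These functions have the same support, and everywhere
$\mu\le\mu'$ or $\mu'\ge|Y_j|$. Let $\omega(\rho,S)$ count the pairs in $\rho$
with first entry $S$. The counts $n_1$ for $d$ and $n_2$ for $d'$ have the same
support, and
\begin{align*}
\min\{n_1(E,S),|Y_j|\}
&=\min\Big\{\sum_\rho\mu(\rho,E)\omega(\rho,S),\,|Y_j|\Big\}\\
&\le\sum_\rho\mu'(\rho,E)\omega(\rho,S)\le n_2(E,S).
\end{align*}
Thus (\ref{e:count}) holds, which proves the claim.

\medskip\noindent\underline{From $C^\infty$ to $C^N$:}
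Form a table with $c_j,\rho_j$ in the label of $\{j\}$ and
$\tau_j,S_j,\nu_j$ in the label of $B_j$. Mark every $s_j(\theta)$. Also mark
$\Lambda$ messages of each kind, or all of them if there are fewer. Apply
Lemma \ref{l:comp}.

The labels $S_j$ and $\rho_j$ keep their meaning in the new table, since their
correct values can be read from views. A kind with fewer than $\Lambda$
messages keeps its size, and every other kind retains at least $\Lambda$.
Since $M_j$ is infinite, $M'_j$ has an unmarked message, and its kind is of the
second sort. Copy this message until there are $N$ messages, which is possible
for every $N$ above the bound of the lemma.

The map $s$ and the labels at $s(\theta)$ are unchanged, as is the set of label
profiles. So the on-path conditions hold, and the claim supplies all
deterrents.

\medskip\noindent\underline{From $C^N$ to $C^\infty$:}
If $N\ge R\Lambda$, each principal has a kind with at least $\Lambda$ messages.
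Copy one of these messages until his message set has the required infinite
size. The on-path conditions are preserved as in Lemma \ref{l:ext}, and the
claim again supplies the deterrents.

\medskip\noindent\underline{Independence of $\Theta$:}
The type space enters the bound only through the number of messages
$s_j(\theta)$. Under public communication, first let all types with the same
profile of menus and actions send the same message profile. Under private
communication, first replace $s_j(\theta)$ by a fixed message with the same
menu and action. Pooling preserves the equilibrium in both cases, and the
number of messages sent is then bounded in terms of $Y$. $\blacksquare$

\subsection{Two lemmas for the lower bounds}

Let $X_k=\{-1,0,1\}$, $X=\times_kX_k$ and $Y_k=X_k\cup\{\circ,*\}$. Let
$|\Theta|\ge2$. A \emph{specification} consists of the following data:
\begin{itemize}
\item a set $D\subseteq X$;
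\item sets $W_k\subseteq X$ such that all profiles in $X\setminus W_k$ have the
same $k$th coordinate, called $k$'s \emph{risky} action;
\item rules $t^*_k:\mathbb Z^{B_k}\to X_k$ and a map
$s^*:\Theta\to\mathbb Z^{\J}$.
\end{itemize}
We require that $z^*=t^*\circ s^*$ take its values in $\bigcap_kW_k$, and that
$t=t^*$ satisfy:
\begin{itemize}
\item[(P1)] $t(m)\in D$ for all $m$.
\item[(P2)] For each $k$, every $m_{B_k}$ has a completion $m$ with
$t(m)\in W_k$.
\end{itemize}
A \emph{realization} on message sets $M_k$ is a pair $(s,t)$, with each $t_k$
a function of $m_{B_k}$, that satisfies (P1), (P2), $t\circ s=z^*$, and:
\begin{itemize}
\item[(P3)] $s^*_{B_k}(\theta)=s^*_{B_k}(\theta')$ implies
$s_{B_k}(\theta)=s_{B_k}(\theta')$, for each $k$.
\end{itemize}

\begin{lemma}\label{l:spec}
Let $J\ge3$ and let announcement be public. If $(C^I,C^{II})$ is canonical for
$(Y,\Theta)$, then every specification has a realization on the message sets
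of some profile in $C^I$.
\end{lemma}

\noindent\textbf{Proof.} Let the prior be uniform. Choose
$\lambda_k:\Theta\to(-1,1)$ whose sum over a set of types is zero exactly when
that set is a union of cells of the partition induced by $s^*_{B_k}$.

To construct it, number the cells $a=1,2,\dots$. In cell $a$, give weight
$|\Theta|^a$ to all types but one, and give the last type the weight that
makes the cell sum to zero. A sum over a set of types has the form
$\sum_ad_a|\Theta|^a$ with integers $|d_a|<|\Theta|$. It vanishes only if every
$d_a$ does, that is, only if the set contains all or none of each cell.
Finally rescale.

Write $y_{-k}=\circ$ when all of $k$'s rivals play $\circ$, and define
\[
v_k(y,\theta)=\begin{cases}
3&\text{if }y_k=*,\ y_{-k}\ne\circ,\\
-1&\text{if }y_k\ne*,\ y_{-k}=\circ,\\
\lambda_k(\theta)-\mathbf 1[y\notin W_k]&\text{if }y\in X,\\
0&\text{otherwise.}\end{cases}
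\]
The action $*$ is strictly dominant. The agent gets $0$ on $D$. She gets $2$
if $y_k=*$ and $y_{-k}\ne\circ$ for some $k$. She gets $1$ elsewhere.

\medskip\noindent\underline{The allocation $z^*$ belongs to $Z(C^\infty)$:}
Each principal offers the constant menu $X_k\cup\{\circ\}$. Play follows
$(s^*,t^*)$ through surjections of the message sets onto $\mathbb Z$, as in
Lemma \ref{l:ext}. The agent gets $0$ whatever she sends. For (B$_k$), let $k$
believe in a completion given by (P2) and hold the prior about the type. His
action then yields $0$, and no alternative yields more. The same comparison
gives (C$_k$), since $\lambda_k$ sums to zero on each cell. His payoff is $0$.

After a unilateral deviation by $j$, all his rivals play $\circ$. As $J\ge3$,
each rival is then indifferent within his menu. Principal $j$ plays $*$ when
he can and any action otherwise. This is optimal and gives him at most $0$.

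After several deviations, each principal holds the prior about the type,
independently of the messages. Every menu then has a weakly dominant action:
$*$ if it is available, and otherwise any action that is not risky, if there
is one. He plays this action. In all cases the agent chooses a best response.

\medskip\noindent\underline{Obtaining a realization:}
As the pair is canonical, it has an equilibrium with allocation $z^*$. Let $c$
be the offers and $(s,t)$ the continuation at $c$. Condition (A) gives (P1).
In particular, no menu on offer contains $*$.

Each $C^{II}_j$ contains a contract all of whose menus contain $*$. Suppose
not, and consider instead the preferences $v_j=\mathbf 1[y_j=*]$,
$u=\mathbf 1[y_j\ne*]$ and $v_k=0$ for $k\ne j$. The offers $c$ support an
equilibrium with $y_j\ne*$, because the agent can select a menu without $*$
from every contract available to $j$. In $C^\infty$, however, $j$ can secure
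$1$ by committing to $*$. This contradicts canonicity.

Return to the original preferences. Suppose that some menu of $c_k$ lacks
$\circ$. Let $j\ne k$ deviate to the contract just found, so that he always
plays $*$. The agent can obtain $2$ by selecting that menu of $c_k$. Any
outcome that gives her $2$ has $y_{-j}\ne\circ$, so $j$ earns $3>0$. Hence
every menu on offer contains $\circ$.

The action $\circ$ yields $0$ against actions in $X_{-k}$. If (P2) failed at
$m_{B_k}$, the prescribed action would yield a negative payoff under every
belief, contrary to (B$_k$). By (C$_k$), $\lambda_k$ has a nonnegative sum on
each cell of $s_{B_k}$. Its total is zero, so each of these sums is zero. This
gives (P3). $\blacksquare$

\medskip
For the second lemma, fix a cycle $i_1,\dots,i_r$, $B_{k_1},\dots,B_{k_r}$ in
the network. Call $k_l$ \emph{relay $l$}. Among the messages of the cycle he
hears exactly $i_l$ and $i_{l+1}$. Fix action rules for the relays.

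A \emph{slice} is a product set of message profiles on which each nonconstant
message is heard by at most one relay or by exactly two adjacent relays.
\emph{Block $l$} consists of the nonconstant messages heard by relays $l-1$
and $l$. A profile is \emph{level} if all relays play $0$ at it. For level
profiles $\alpha,\beta$ in the slice, let $T_l(\alpha,\beta)$ be the set of
actions that relay $l$ takes at profiles of the slice with block $l$ from
$\alpha$ and block $l+1$ from $\beta$. Write $\alpha\prec\beta$ if
$1\in T_2(\alpha,\beta)$.

\begin{lemma}\label{l:ord}
Suppose that at every profile of a slice where at least $r-1$ relays play in
$\{-1,0,1\}$, all of them do, and $1$ occurs among their actions if and only if
$-1$ does. Then $\prec$ is irreflexive and transitive.
\end{lemma}

\noindent\textbf{Proof.} Let $\alpha,\beta,\delta$ be level. Take
$x_1\in T_1(\alpha,\beta)$, $x_2\in T_2(\beta,\delta)$ and
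$x_3\in T_3(\delta,\alpha)$. At some profile of the slice the relays play
$(x_1,x_2,x_3,0,\dots,0)$. Indeed, take block 2 from $\beta$, block 3 from
$\delta$ and the other blocks from $\alpha$, and choose separately for each
relay the messages that no other relay hears.

Note that $0\in T_l(\alpha,\alpha)$. The triple $(\alpha,\alpha,\alpha)$
therefore gives irreflexivity. Now let $\alpha\prec\beta\prec\delta$. We apply
the observation to four triples in turn:
\[
\begin{array}{llll}
(\alpha,\alpha,\beta):&x_1=0,&x_2=1&\text{force }T_3(\beta,\alpha)=\{-1\};\\
(\alpha,\beta,\beta):&x_2=0,&x_3=-1&\text{force }T_1(\alpha,\beta)=\{1\};\\
(\alpha,\beta,\delta):&x_1=1,&x_2=1&\text{force }T_3(\delta,\alpha)=\{-1\};\\
(\alpha,\alpha,\delta):&x_1=0,&x_3=-1&\text{force }T_2(\alpha,\delta)=\{1\}.
\end{array}
\]
Hence $\alpha\prec\delta$. $\blacksquare$

\subsection{Proof of Proposition \ref{p:cycpub}}\label{a:cycpub}

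Take a shortest cycle. Every message is heard by at most one relay, by exactly
two adjacent relays, or by all relays. Otherwise there would be an arc of
between $3$ and $r-1$ relays in which only the two ends hear that message, and
it would close a shorter cycle. Thus fixing the messages heard by all relays
produces a slice.

\medskip\noindent\underline{The specification:}
Write $x_l$ for relay $l$'s action. Let $D$ consist of the profiles in which
$1$ occurs among $x_1,\dots,x_r$ if and only if $-1$ does. Put
\begin{gather*}
W_{k_1}=\{x_1\ne0\text{ or }x_2=1\},\qquad
W_{k_2}=\{x_2\ne1\text{ or }x_3=0\},\\
W_{k_3}=\{x_3\ne0\text{ or }x_1=\dots=x_r=0\},
\end{gather*}
and $W_k=X$ for all other principals. Under $t^*$, relay $l$ plays
$\operatorname{sign}(m_{i_{l+1}}-m_{i_l})$ and all other principals play $0$.

Clearly (P1) holds. For (P2) at a risky action, use the completion
$m_{i_3}=m_{i_2}+1$ for relay 1 and $m_{i_4}=m_{i_3}$ for relay 2. For relay 3,
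make all messages of the cycle equal.

Types $1,2,3$ send $(m_{i_2},m_{i_3})=(1,1),(-1,-1),(1,-1)$, respectively, and
all their other messages are $0$. The resulting actions $(x_1,x_2,x_3)$ are
\[(1,0,-1),\qquad(-1,0,1),\qquad(1,-1,1),\]
and the other relays play $0$. No risky action is used.

\medskip\noindent\underline{Every realization is infinite:}
Let $(s,t)$ be a realization. By (P3), relay 1 hears the same messages from
types 1 and 3, and relay 3 hears the same messages from types 2 and 3. Relays
$l\ge4$ hear the same messages from all types. So a message heard both by
relay 1 and by a relay $l\ge3$ has the same value in $s(1)$ and $s(2)$.

Let $m$ agree with $s(2)$ on $B_{k_1}$ and with $s(1)$ elsewhere. At $m$,
relays 1 and 3 play $-1$ and relays $l\ge4$ play $0$. By (P1), relay 2 plays
$1$. Work in the slice through $m$. The completions in (P2) for relays stay in
this slice.

Take any profile at which relay 2 plays $1$. Applying (P2) for relay 2 and then
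for relay 3 yields a level profile with the same block 3. In particular, a
level profile exists.

Given a level $\alpha$, (P2) for relay 1 yields a profile with the same block 2
at which relay 2 plays $1$. The previous paragraph then yields a level $\beta$
with $\alpha\prec\beta$. By Lemma \ref{l:ord} there are infinitely many level
profiles. Lemma \ref{l:spec} completes the proof. $\blacksquare$

\subsection{Proof of Proposition \ref{p:cycpriv}}\label{a:cycpriv}

Fix a cycle. Let $F$ be the set of principals outside $\{i_1,\dots,i_r\}$ whose
messages are heard by at least two relays. Let $\Theta=\{1,2\}$ with the
uniform prior. Here we take $X_k=\{-1,0,1,\mathrm{off}\}$ and
$Y_k=X_k\cup\{*_1,*_2\}$, and call the last two actions \emph{stars}.

Let $D\subseteq X=\times_kX_k$ consist of two sorts of profiles. In the first,
at least two relays play off. In the second, none does, and $1$ occurs among
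the relays' actions if and only if $-1$ does. Call $y_{-j}$ \emph{good} in the
following cases, and in no others:
\begin{itemize}
\item $j\in F$, and no relay other than $j$ plays off;
\item $j=i_2$, and the relays other than $j$ play their entries of
$(0,1,-1,0,\dots,0)$;
\item $j=i_3$, and the relays other than $j$ play $0$.
\end{itemize}
The principals' payoffs are zero, with two exceptions. If $j\in F$ plays $*_a$
against a good profile, he gets $1$ when $a=\theta$ and $-1$ otherwise. If
$j\in\{i_2,i_3\}$ plays a star against a profile that is not good, he gets $1$.

The agent gets $0$ on $D$ and $1$ on $X\setminus D$. If exactly one principal
$j$ plays a star $*_a$ and $y_{-j}$ is good, she gets $3+\mathbf 1[a=\theta]$.
At all other profiles she gets $2$. Let $z^*$ be the allocation in which
everyone always plays $0$.

\medskip\noindent\underline{The allocation $z^*$ belongs to $Z(C^\infty)$:}
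Read messages as integers through surjections onto $\mathbb Z$ under which $0$
has a single preimage. Each principal offers the constant menu $X_k$. Relay $l$
plays off if he hears a nonzero message addressed to a principal in $F$.
Otherwise he plays $\operatorname{sign}(m_{i_{l+1}}-m_{i_l})$. All other
principals play $0$, and both types send zeros. Every resulting profile lies
in $D$, and the principals are indifferent within $X_k$. So the on-path
conditions of Appendix \ref{a:priv} hold.

Let a deviator $j$ play a fixed action from each menu, choosing a star whenever
there is one. This action lies in $U_j$, since against a suitable $y_{-j}$ all
his actions yield $0$. The same is true at the information sets that are
reached, as we now check. This is clear if he offers no star or if
$j\notin F\cup\{i_2,i_3\}$. Otherwise the agent selects a star, and there are
two cases.

If $j\in\{i_2,i_3\}$, every $m_j$ has a completion that makes $y_{-j}$ good.
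Set the messages in $F$ to zero and make those of the cycle equal, except that
$m_{i_3}$ is larger by one when $j=i_2$. Each type therefore induces a good
profile, against which all of $j$'s actions yield $0$.

If $j\in F$, only $m_j=0$ has such a completion. If its menu contains a star,
let both types send zeros. This is optimal for them, and under the prior all
of $j$'s actions yield $0$. If it contains no star, the agent induces a profile
that is not good, and again all his actions yield $0$. Thus every deviation has
a deterrent.

\medskip\noindent\underline{The allocation $z^*$ does not belong to $Z(C^N)$:}
Suppose that $(c,s,\tau)$ is the on-path play of an equilibrium with allocation
$z^*$. By (A), $\tau$ takes its values in $D$. Call $m_j$ \emph{good} if it has
a completion $m$ at which $\tau_{-j}(m)$ is good.

A principal $j\in F$ has at most one good message. Otherwise he could assign
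$\{*_1\}$ and $\{*_2\}$ to two good messages and $\{0\}$ to all others. Type
$\theta$ would induce $*_\theta$ with a good profile, and he would earn $1$. It
follows that every profile at which no relay plays off agrees with $s(1)$ on
$F$. Fixing these messages produces a slice to which Lemma \ref{l:ord} applies.
Its block $l$ has at most the single message $i_l$.

For $j\in\{i_2,i_3\}$ every message is good. Otherwise $j$ could assign
$\{*_1\}$ to a message that is not good and $\{0\}$ to all others. The agent
would send that message, and he would earn $1$.

Since $\tau$ takes its values in $D$, two conclusions follow. Every $m_{i_2}$
has a completion in the slice at which relay 2 plays $1$. Every $m_{i_3}$ has a
level completion in the slice. Hence for each level $\alpha$ there is a level
$\beta$ with $\alpha\prec\beta$. As $s(1)$ is level and the message sets are
finite, this contradicts Lemma \ref{l:ord}. $\blacksquare$

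\subsection{Proof of Proposition \ref{p:grow}}\label{a:grow}

Let $e$ be a nonempty intersection of sets $B_k$ that has no address. Call $k$
an \emph{insider} if $e\subseteq B_k$ and an \emph{outsider} otherwise. Then
$e$ is the intersection of the insiders' sets, and every message in $e$ is
heard by an outsider.

Take a minimal subset $e'\subseteq e$ that is not contained in any outsider's
set. It has at least two points. For each $i\in e'$, some outsider's set meets
$e'$ in exactly $e'\setminus\{i\}$. If $e'$ had three or more points, three
such sets would form a cycle. Hence $e'=\{i_1,i_2\}$, and no outsider hears
both of these messages. In particular $J\ge3$.

Consider the following specification with $\Theta=\{1,\dots,n\}^2$. Type
$(a,b)$ sends $m_{i_1}=a$, $m_{i_2}=b$ and zeros elsewhere. Insiders play
$\mathbf 1[m_{i_1}=m_{i_2}]$ and outsiders play $0$. The set $D$ consists of
the profiles at which all insiders play the same action, and $W_k=X$ for all
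$k$.

Let $(s,t)$ be a realization. By (P1) the insiders always play a common action.
It is a function of $m_e$, because every other message is unheard by some
insider. By (P3), what an outsider hears depends only on $a$ or only on $b$.
The same is therefore true of $s_i(a,b)$ for each $i\in e$.

If $s_e(a,a)=s_e(b,b)$ with $a\ne b$, it follows that $s_e(a,b)=s_e(a,a)$. But
the insiders play $0$ for type $(a,b)$ and $1$ for type $(a,a)$. So the $n$
profiles $s_e(a,a)$ are distinct, and $\prod_{i\in e}|M_i|\ge n$. Lemma
\ref{l:spec} completes the proof. $\blacksquare$

\subsection{Proof of Theorem \ref{t3}(ii) and (iii)}\label{a:four}

We translate equilibria as in Appendix \ref{a:pub}, always preserving images.
In going from $C^\infty$ to the finite space, the offers $c^\dagger_k$ are
full. In the other direction, they have infinitely many messages for each menu
in the image.

\medskip\noindent\underline{Part (ii):}
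Under private communication we may merge messages that have the same menu and
action. By pooling, this preserves an $I$-continuation and its allocation. It
leaves each menu $E$ with at most $|E|$ messages, and with no more than it had.

From $C^\infty$ to the finite space, let $\gamma_k$ map a full deviation to any
contract with the same image. Let it map any other deviation, which lies in
$C^F_k$ and has a distinguished menu $E$, to a contract with the same image in
which every menu except $E$ has one message. Then $c'$ extends the merged
version of $\gamma(c')$. In the other direction, every deviation in
$C^\infty_k$ extends a contract in $C_k^F$, which we take as its value under
$\gamma_k$. Under public announcement, Lemma \ref{l:ext} finishes both
directions.

Under private announcement, the finite space contains the one-action
contracts, so the description of equilibria in Appendix \ref{a:priv} applies.
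Merging and extending preserve the on-path conditions and the sets
$\tau_k(M_k)$. The set $S_j$ is constant and equals
$\times_{k\ne j}\tau_k(M_k)$, so $n(E,S_j)$ is just the number of messages of
$E$. In both directions (\ref{e:count}) holds with $\gamma_j(c'_j)$ as the
first contract and $c'_j$ as the second. Deterrents therefore carry over.

\medskip\noindent\underline{Part (iii):}
Take an $I$-continuation at some contract profile, and let $c'$ have the same
images. Suppose that under $c'$ each available profile of menus $(E_k)_k$ is
selected by at least $\prod_k|E_k|$ message profiles. Assign to these message
profiles exactly the action profiles that were originally played at $(E_k)_k$.
Let each type send a fixed representative of her old menus and actions. Since
all messages are public, every (B$_k$) is preserved. Condition (A) is
preserved too, and (C$_k$) holds for $k\in I$ by pooling. The allocation is
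unchanged.

The supposition holds for every profile of full contracts. It also holds for
every profile in $C^\infty$ in which at least one principal offers
$c^\dagger_k$. At the remaining profiles $I(c')=\varnothing$. There we assign to
each profile of menus one action profile originally played at it, and let the
agent choose a best response. This supplies all the continuations that the
translation requires. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{BTXZ} Y. Babichenko, I. Talgam-Cohen, H. Xu and K. Zabarnyi (2021),
Multi-channel Bayesian persuasion, arXiv:2111.09789.
\bibitem{BS} H. Bester and R. Strausz (2001), Contracting with imperfect
commitment and the revelation principle: the single agent case,
\emph{Econometrica} 69, 1077--1098.
\bibitem{BB} J. Brault-Baron (2014), Hypergraph acyclicity revisited,
arXiv:1403.7076.
\bibitem{BK} A. E. Brouwer and A. Kolen (1980), A super-balanced hypergraph has
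a nest point, technical report, Mathematisch Centrum, Amsterdam.
\bibitem{DS} L. Doval and V. Skreta (2022), Mechanism design with limited
commitment, \emph{Econometrica} 90, 1463--1500.
\bibitem{FG} J. Farrell and R. Gibbons (1989), Cheap talk with two audiences,
\emph{American Economic Review} 79, 1214--1223.
\bibitem{GKV} E. Gr\"adel, P. Kolaitis and M. Vardi (1997), On the decision
problem for two-variable first-order logic, \emph{Bulletin of Symbolic Logic}
3, 53--69.
\bibitem{HX} S. Han and S. Xiong (2023), Common agency with non-delegation or
imperfect commitment, arXiv:2309.11595.
\bibitem{HX2} S. Han and S. Xiong (2026), Contracting with imperfect
commitment: minimal canonical contracts, arXiv:2605.19884.
\bibitem{KN} E. Kushilevitz and N. Nisan (1997), \emph{Communication
Complexity}, Cambridge University Press.
\bibitem{MS} D. Martimort and L. Stole (2002), The revelation and delegation
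principles in common agency games, \emph{Econometrica} 70, 1659--1673.
\bibitem{My} R. Myerson (1982), Optimal coordination mechanisms in generalized
principal-agent problems, \emph{Journal of Mathematical Economics} 10, 67--81.
\bibitem{P} M. Peters (2001), Common agency and the revelation principle,
\emph{Econometrica} 69, 1349--1372.
\end{thebibliography}
\end{document}
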